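\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Eu}{\mathcal{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Bimodule deformations in higher rank, flat contravariant connections and the Duflo isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
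\maketitle

\begin{abstract}
We ask whether every flat contravariant connection on a vector bundle over a Poisson manifold is the semiclassical limit of a bimodule over star product algebras. We prove that this is true in rank two and false in every rank at least five. The counterexamples admit no bimodule deformation for any pair of star products. Counterexamples exist on regular, on compact and on linear Poisson manifolds. The same mechanism yields a ten-dimensional nilpotent Lie algebra whose enveloping algebra has a Hochschild cochain algebra that is not quasi-isomorphic to any commutative one. Hence the Duflo--Kontsevich isomorphism has no $A_\infty$ refinement in general.
\end{abstract}

\section{Introduction}

Let $\star$ be a star product on a Poisson manifold $(M,\pi)$ and let $E\to M$ be a vector bundle. The sections of $E$ can always be deformed into a right $\star$-module, uniquely up to equivalence \cite{BW00}. To form tensor products, however, one needs bimodules. If $\Gamma^\infty(E)[[\lambda]]$ is a bimodule over star products $\star'$ and $\star$, the difference of the two actions,
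\begin{equation}\label{eq:semi}
 f\bullet' s-s\bullet f=\lambda D_fs+O(\lambda^2),
\end{equation}
is a contravariant connection $D$, provided the two products agree in first order. Its curvature is scalar, and it is flat when $\star'=\star$ \cite{BW02,Haw}. Bundles with flat contravariant connections, also called Poisson modules \cite{Pol,RVW}, are thus the classical counterparts of bimodules. The existence problem of deformation quantization asks whether each of them arises in this way.

For line bundles, Bursztyn and Waldmann proved that the answer is yes for a class of star products that includes Kontsevich's \cite[Thm.~6.5]{BW02}. The rank one theory was carried further in \cite{BDW}. In arbitrary rank, Hawkins studied necessary conditions \cite{Haw}, and Beggs and Majid treated the problem modulo $\lambda^2$ \cite{BM}. Willwacher's counterexample \cite{Wil} and the obstructions in \cite{BH} concern one-sided modules. To our knowledge, existence to all orders was undecided in every rank greater than one.

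Our results are the following.
\begin{enumerate}
\item On a bundle of rank two over an arbitrary Poisson manifold, every contravariant connection with scalar curvature is quantizable. If the determinant is trivial as a bundle with connection, one can take $\star'=\star$ (Theorem~\ref{thm:two}).
\item For every $n\ge5$ there is a flat contravariant connection of rank $n$, on a regular Poisson manifold of corank one, that is not the semiclassical limit of a bimodule over \emph{any} pair of star products (Theorem~\ref{thm:regular}).
\item In rank ten the failure can be local, and is then visible on Taylor series at one point. This happens for a polynomial Poisson structure on $\R^6$, for a Poisson structure on $S^6\times S^1$, and on the dual of an eleven-dimensional Lie algebra (Theorem~\ref{thm:local} and Corollaries~\ref{cor:compact} and~\ref{cor:linear}).
\end{enumerate}
We do not settle ranks three and four. In rank two our star products depend on $D$, and we do not claim that they can be prescribed.

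Bimodule deformations are governed by Hochschild cochains with their cup product, so these examples bear on Kontsevich's cup product theorem. For a finite-dimensional Lie algebra $\g$, that theorem extends the Duflo isomorphism to an isomorphism of graded algebras
\begin{equation}\label{eq:duflo}
 H^\bullet(\g,S\g)\cong H^\bullet(\g,U\g),
\end{equation}
see \cite{Kon,PT}. One would like (\ref{eq:duflo}) to come from an $A_\infty$ quasi-isomorphism of cochain algebras. Alm \cite{Alm} obtained such a map after deforming the classical side by universal formulas that are homotopically nontrivial; see also \cite{TW}. Results about universal formulas do not decide the question for any given Lie algebra. We exhibit a two-step nilpotent $\g$ of dimension ten for which $C^\bullet(\g,U\g)$ is not quasi-isomorphic to any commutative differential graded algebra (Theorem~\ref{thm:duflo}).

Two earlier constructions underlie our proofs. The rank two theorem is modeled on Polishchuk's Poisson structures on $\mathbb P^1$-bundles \cite{Pol} and on Van den Bergh's description of noncommutative $\mathbb P^1$-bundles by bimodules \cite{VdB}. The local examples and Theorem~\ref{thm:duflo} are built from a Hopf algebra found by Brown, Gilmartin and Zhang \cite{BGZ}, who showed that it is not isomorphic as an algebra to an enveloping algebra.

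Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:two} proves the existence theorem. Sections~\ref{sec:regular} and~\ref{sec:local} contain the global and the local counterexamples. Section~\ref{sec:duflo} treats the Duflo isomorphism.

\section{Preliminaries on contravariant connections and bimodule deformations}
\label{sec:prelim}

Functions and vector bundles are complex. A \emph{star product} on $(M,\pi)$ is an associative deformation of the pointwise product on $C^\infty(M)[[\lambda]]$ by bidifferential operators, with unit $1$ and with $[f,g]_\star=\lambda\{f,g\}+O(\lambda^2)$. The customary factor $i$ is absorbed in $\lambda$.

A \emph{contravariant connection} on $E$ is a bilinear map $(f,s)\mapsto D_fs$ with
\[
 D_{fg}=fD_g+gD_f,\qquad D_f(gs)=gD_fs+\{f,g\}s .
\]
Its curvature is $\curv(D)(f,g)=[D_f,D_g]-D_{\{f,g\}}$. On a trivial bundle with fiber $V$ we have $D_f=\{f,\cdot\}+\Xi(f)$ for a vector field $\Xi$ with values in $\End V$. Then $D$ is flat if and only if
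\begin{equation}\label{eq:flat}
 \{f,\Xi(g)\}-\{g,\Xi(f)\}+[\Xi(f),\Xi(g)]=\Xi(\{f,g\})
\end{equation}
for all coordinate functions $f,g$.

\begin{definition}
A contravariant connection $D$ is \emph{quantizable} if there are star products $\star',\star$ on $(M,\pi)$ and a $(\star',\star)$-bimodule structure on $\Gamma^\infty(E)[[\lambda]]$ that deforms the pointwise one by bidifferential operators and satisfies (\ref{eq:semi}).
\end{definition}

The commutator of the operators in (\ref{eq:semi}) for $f$ and $g$ is $s\mapsto[f,g]_{\star'}\bullet's-s\bullet[f,g]_\star$. In order $\lambda^2$ this shows that a quantizable connection has scalar curvature. Quantizability passes to open subsets.

\section{Deformation quantization of bundles of rank two}
\label{sec:two}

We extend $D$ to a Poisson bracket on the symmetric algebra of $E$, with one extra variable. We then quantize this bracket and read off the bimodule in degree one.

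\subsection{A Poisson bracket on the symmetric algebra}

Let $E$ have rank $n$, and put $S=\bigoplus_jS_j$ with $S_j=\Gamma^\infty(S^jE)$. In coordinates $x_i$ and a local frame $y_1,\dots,y_n$ of $E$, the multivector fields of $S$ are smooth in $x$ and polynomial in $y$. Let $\Eu=\sum y_i\partial_{y_i}$ be the Euler field. A multivector field has \emph{weight zero} if it commutes with $\Eu$.

A \emph{lift} of $D$ is a bivector field $\Pi_0$ of weight zero with $\Pi_0(f,g)=\{f,g\}$ and $\Pi_0(f,s)=D_fs$ for $f,g\in S_0$ and $s\in S_1$. Lifts exist locally, by setting $\Pi_0(y_i,y_j)=0$, and hence globally, by a partition of unity.

\begin{definition}
We call $D$ \emph{projectively Poisson} if it has a lift with $\Eu\wedge[\Pi_0,\Pi_0]=0$.
\end{definition}

\begin{lemma}\label{lem:ranktwo}
If $n\le2$ and $\curv(D)$ is scalar, then $D$ is projectively Poisson.
\end{lemma}
\begin{proof}
Take any lift and evaluate the four-vector field on four distinct coordinates. If at most one of them is a $y$, the result vanishes by the Jacobi identity for $\pi$. On $(x_i,x_j,y_1,y_2)$ it is a multiple of $(Ry_1)y_2-(Ry_2)y_1$ with $R=\curv(D)(x_i,x_j)$. This is zero for scalar $R$.
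\end{proof}

Let $k$ be a variable of degree zero, and write $S[[k]]$ for $\bigoplus_jS_j[[k]]$.

\begin{proposition}\label{prop:bracket}
If $D$ is projectively Poisson, then $S[[k]]$ has a Poisson bracket of weight zero with $\{k,\cdot\}=\Eu$ which agrees on $S$, modulo $k$, with a lift of $D$.
\end{proposition}
\begin{proof}
First, a multivector field $W$ of weight zero with $\Eu\wedge W=0$ equals $\Eu\wedge W'$ for some $W'$ of weight zero. Indeed, the local operator $\operatorname{div}=\sum\partial_{y_i}\iota_{dy_i}$ satisfies
\[
 \operatorname{div}(\Eu\wedge W)+\Eu\wedge\operatorname{div}W=nW
\]
in weight zero, and local solutions can be patched by a partition of unity.

We look for the bracket in the form $\partial_k\wedge\Eu+\Pi$, where $\Pi=\sum k^j\Pi_j$ and the $\Pi_j$ are bivector fields of $S$ of weight zero. On series of weight zero multivector fields of $S$, the operator $d_0=[\partial_k\wedge\Eu,\cdot\,]$ equals $\pm\Eu\wedge\partial_k$. We must make $R=d_0\Pi+\frac12[\Pi,\Pi]$ vanish.

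Suppose $R=k^jR_j+O(k^{j+1})$. If $j=0$, then $\Eu\wedge R_0=0$ by hypothesis. If $j>0$, the coefficient of $k^{j-1}$ in the Bianchi identity $d_0R+[\Pi,R]=0$ gives $\Eu\wedge R_j=0$. In both cases $R_j=\Eu\wedge W'$. Changing $\Pi_{j+1}$ by $\mp W'/(j+1)$ makes $R=O(k^{j+1})$, and the result follows by induction.
\end{proof}

\subsection{A graded star product}

We use Kontsevich's $L_\infty$ morphism $(\mathcal U_m)$ from multivector fields to multidifferential operators on affine space \cite{Kon}. Its components are given by graphs, so they are $\mathrm{GL}$-equivariant and make sense on power series. The map $\mathcal U_1$ is the natural inclusion. For $m\ge2$, the map $\mathcal U_m$ vanishes if all its arguments are vector fields, or if one of them is a linear vector field.

\begin{proposition}\label{prop:graded}
The bracket of Proposition~\ref{prop:bracket} is quantized by a graded star product $s\star t=st+\frac\lambda2\{s,t\}+\cdots$ on $B=\bigoplus_jB_j$, where $B_j=S_j[[k]][[\lambda]]$. Moreover, there is an element $\hat k=k+O(\lambda)$ of $B_0$ with
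\begin{equation}\label{eq:moment}
 [\hat k,b]_\star=j\lambda b\qquad(b\in B_j).
\end{equation}
\end{proposition}
\begin{proof}
We apply the globalization of \cite{CFT} along $M$ only. Choose connections on $TM$ and $E$. Taylor expansion in normal coordinates and parallel frames identifies $S_j[[k]]$ with the flat sections of a flat connection $\mathcal D_0$ on
\[
 \mathcal J_j=\widehat S(T^*M)\otimes S^jE[[k]].
\]
By Fedosov's recursion, $(\Omega^\bullet(M,\mathcal J_j),\mathcal D_0)$ has no cohomology in positive degrees.

In local frames the fiber of $\mathcal J=\bigoplus\mathcal J_j$ is $\C[[\xi_1,\dots,\xi_d,k]][y]$, where $d=\dim M$, and $\mathcal D_0=d+\Theta$. The one-form $\Theta$ takes values in vector fields of weight zero that kill $k$. A change of frames acts by a linear substitution and adds to $\Theta$ a form with values in linear vector fields. The Poisson bracket becomes a flat fiberwise bivector field $P$, so $\alpha=\Theta+\lambda P$ is a Maurer--Cartan element.

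The image of $\alpha$ under $\mathcal U$ consists of a fiberwise star product, a connection $\mathcal D=\mathcal D_0+O(\lambda)$ that is a derivation of it, and a two-form $F=O(\lambda)$. They satisfy $\mathcal D^2=[F,\cdot\,]_\star$ and $\mathcal DF=0$. By the properties of $\mathcal U$, these objects have weight zero and are independent of the frames.

The map $L(\beta)=\sum_m\frac1{m!}\mathcal U_{m+1}(\beta,\alpha,\dots,\alpha)$ intertwines the twisted differentials. We have $(d+[\alpha,\cdot\,])k=\pm\lambda\Eu$, and $L(\Eu)=\Eu$ because $\Eu$ is linear. For degree reasons $\hat k=L(k)$ is a section of $\mathcal J_0[[\lambda]]$. Separating form degrees gives $\mathcal D\hat k=0$ and $[\hat k,\cdot\,]_\star=\lambda\Eu$.

Next choose $\gamma\in\lambda\Omega^1(M,\mathcal J_0)[[\lambda]]$ with $F+\mathcal D\gamma+\gamma\star\gamma=0$. This can be done order by order, since the leading error is $\mathcal D_0$-closed by the Bianchi identity. The connection $\mathcal D+[\gamma,\cdot\,]_\star$ is flat. It kills $\hat k$ because $\gamma$ has degree zero in $y$.

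Its flat sections form a graded algebra. Since the first cohomology of $\mathcal D_0$ vanishes, evaluation at $\xi=0$ identifies this algebra with $B$. In each order of $\lambda$, the flatness equation expresses each Taylor coefficient of a flat section as a differential operator applied to its value at $\xi=0$. So the product on $B$ is bidifferential, and its first-order term is as stated.
\end{proof}

\subsection{The bimodule}

\begin{theorem}\label{thm:two}
Every projectively Poisson connection is quantizable. In particular, a contravariant connection on a bundle of rank two is quantizable if and only if its curvature is scalar. If, in this case, $\Lambda^2E$ has a nowhere vanishing parallel section, one can take $\star'=\star$.
\end{theorem}
\begin{proof}
By (\ref{eq:moment}), $\hat k$ is central in $B_0$, and $(\hat k-\lambda)\star b=b\star\hat k$ for $b\in B_1$. Hence $X=B_1/(B_1\star\hat k)$ is a bimodule, with
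\[
 A'=B_0/(\hat k-\lambda)\quad\text{on the left},\qquad A=B_0/(\hat k)\quad\text{on the right}.
\]
Since $S_j[[k]]=S_j\oplus kS_j[[k]]$, division with remainder, order by order in $\lambda$, identifies $A'$ and $A$ with $C^\infty(M)[[\lambda]]$, and $X$ with $\Gamma^\infty(E)[[\lambda]]$. In each order the remainder is a differential operator applied to finitely many coefficients of powers of $k$. So all the products are bidifferential. Their first-order terms are $\frac12\{\,,\,\}|_{k=0}$, which gives (\ref{eq:semi}). The second assertion follows from Lemma~\ref{lem:ranktwo}.

For the last assertion, note that $B_1$ is a deformation of a finitely generated projective module, hence is finitely generated projective over $B_0$. So $B_1\otimes_{B_0}B_1$ is a deformation of $\Gamma^\infty(E\otimes E)[[k]]$. The kernel of the multiplication onto $B_2$ is then a $B_0$-bimodule deforming $\Gamma^\infty(\Lambda^2E)[[k]]$.

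A lift $\sigma$ of the parallel section generates this kernel freely on either side. The equation $b\sigma=\sigma\theta(b)$ defines an automorphism $\theta=\id+O(\lambda)$ of $B_0$. It satisfies $\theta(\hat k)=\hat k+2\lambda$ by (\ref{eq:moment}). Since the section is parallel, $\theta(f)\equiv f$ modulo $(\lambda k,\lambda^2)$ for $f\in C^\infty(M)$.

The automorphism $\exp(\frac12\log\theta)$ sends $\hat k-\lambda$ to $\hat k$. It therefore induces an isomorphism $A'\to A$ of the form $\id+O(\lambda^2)$, which is automatically differential \cite{GR}. Transporting the left action along it does not change $D$.
\end{proof}

\section{Obstructions on regular Poisson manifolds}
\label{sec:regular}

The obstruction in this section comes from the difference between the arcs and the chords of a plane curve.

\subsection{The bundles}

Let $x$ be the coordinate on $\R$. Put $x_1=x$ and $x_2=x+x^3$, and let $x_3$ be the arc length of the curve $(x_1,x_2)$. Each $x_j$ is a global coordinate, and
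\begin{equation}\label{eq:pyth}
 dx_3^2=dx_1^2+dx_2^2 .
\end{equation}
Let $G_0$ be the group of diffeomorphisms generated by the affine maps with rational coefficients in each of the three coordinates. Let $K$ be the rational span of the $G_0$-orbits of the quadratic differentials $dx_j^2$. The countable group $G=G_0\ltimes K$ acts on $\R$ through $G_0$. We will use the following fact three times.

\medskip
\noindent$(*)$ \emph{Let $p\in\mathbb Z$. A tensor $u(x)\,dx^p$ that is invariant under rational translations of $x_j$ is a constant multiple of $dx_j^p$. So the substitution $x_j\mapsto2x_j$ multiplies it by $2^p$.}
\medskip

Fix $n\ge5$ and let $J_0=C^\infty(\R)[v]/(v^n)$, with $v=dx$. Let $G_0$ act naturally on $J_0$, and let $q\,dx^2\in K$ act as multiplication by $\exp(qv^2)$. This makes $J_0$ the space of sections of a $G$-equivariant bundle of rank $n$ on $\R$.

Choose a connected open set $\Sigma\subset\R^6$ with $\pi_1(\Sigma)=G$, for instance a regular neighborhood of a locally finite two-complex. Give it the standard bracket $\{y_i,y_j\}=\omega_{ij}$. Then $M=(\widetilde\Sigma\times\R)/G$ is a regular Poisson manifold of corank one, and our bundle descends to a bundle $E$ on $M$. The formula
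\[
 D_fs=\{f,s\}+(\partial_xf)\,v\,s
\]
is $G$-invariant and satisfies (\ref{eq:flat}). So it defines a flat contravariant connection on $E$.

\begin{theorem}\label{thm:regular}
For every $n\ge5$ the connection $D$ is not quantizable.
\end{theorem}

Locally $D$ is quantizable: use the Moyal product in $y$, and let $f$ act on the left by $f(y,x+\lambda v)$. For the rest of this section we assume that a global $(\star',\star)$-bimodule $X$ exists, and derive a contradiction.

\subsection{Reduction to the transversal}

Lift everything to $\widetilde\Sigma\times\R$. Let $U\subset\widetilde\Sigma$ be a lift of a convex open set, and let $A(U)$ be the algebra $(C^\infty(U\times\R)[[\lambda]],\star)$. A \emph{frame} is a family $\hat y_i=y_i+O(\lambda)$ with $[\hat y_i,\hat y_j]_\star=\lambda\omega_{ij}$. The next lemma is the standard quantum Darboux theorem with a parameter.

\begin{lemma}\label{lem:frames}
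Frames exist, and any two are conjugate by a unit of $A(U)$. The centralizer $O$ of a frame is the center of $A(U)$, and it is isomorphic to $C^\infty(\R)[[\lambda]]$.
\end{lemma}
\begin{proof}
By the Jacobi identity, the leading error in the relations is a closed two-form in $y$. The Poincar\'e lemma removes it. If two frames first differ in order $\lambda^m$, their leading difference has the form $\{f,y_i\}$. It is removed by conjugating with $\exp f$ if $m=1$, and with $1+\lambda^{m-1}f$ if $m>1$.

The operators $\lambda^{-1}\ad\hat y_i$ commute, and their joint kernel is $O$. By the Poincar\'e lemma, restriction to a line $\{y\}\times\R$ identifies $O$ with $C^\infty(\R)[[\lambda]]$. The resulting product is bidifferential, since the equations express $y$-derivatives through $x$-derivatives. Every star product on $\R$ is equivalent to the pointwise product. Finally, for $f\in O$ the leading term of $\ad f$ is a vector field that kills $x$ and the $y_i$, so $\ad f=0$.
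\end{proof}

The centers form locally constant sheaves on $\widetilde\Sigma$, hence constant ones. So we obtain algebras $O$ and $O'$, for $\star$ and $\star'$, on which $G$ acts. Identify each with $C^\infty(\R)[[\lambda]]$, by isomorphisms reducing to the identity modulo $\lambda$, and write $x\in O$ and $x'\in O'$ for the coordinates.

Given frames for both products, the operators
\[
 \nabla_is=\lambda^{-1}(\hat y_i'\bullet's-s\bullet\hat y_i)
\]
on $X(U)$ commute. Modulo $\lambda$ they differ from the $D_{y_i}$ by a closed scalar one-form. By the Poincar\'e lemma their joint kernel $V$ is a free $O$-module of rank $n$, whose reduction is $J_0$ multiplied by a nowhere vanishing function. It generates $X(U)$ as a right module.

We now write $v$ for the bimodule endomorphism $s\mapsto\lambda^{-1}(x'\bullet's-s\bullet x)$. It preserves $V$, and it reduces to the previous $v$ plus a function of $x$. So $J=O[v]$ has $O$-basis $1,\dots,v^{n-1}$, and $V$ is a free $J$-module of rank one. Taylor's formula with remainder, applied at each point of $\R$, shows that $f\in O'$ acts as
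\[
 f(x+\lambda v)=\sum_jf^{(j)}(x)\lambda^jv^j/j!\in J .
\]
Thus $J$ does not depend on the choice of $x$ and $x'$, and $G$ acts on it. Replacing $x'$ by $x'-\lambda\varphi(x')$ changes the trace of $v$ over $O$ by $-n\varphi+O(\lambda)$. We may therefore assume that $\tr v=0$.

\begin{lemma}\label{lem:fat}
We have $v^n=0$, and the actions of $G$ on $O$ and $O'$ agree under $x\mapsto x'$. The subgroup $K$ acts trivially on $J$.
\end{lemma}
\begin{proof}
Suppose $v^n=\lambda^m\sum_{i=1}^np_iv^{n-i}$ with $p_i\in O$. This holds for $m=1$. Let $g\in G$ act by $x\mapsto\phi(x)$ and $x'\mapsto\psi(x')$. Then
\[
 g(v)=\epsilon+\sum_{j\ge1}\lambda^{j-1}\psi^{(j)}(x)v^j/j!,\qquad \epsilon=\lambda^{-1}(\psi(x)-\phi(x)).
\]
We have $\tr g(v)=\tr v=0$, and $\tr v^j\equiv0$ modulo $\lambda^m$ for $j\geq1$. Hence $\epsilon\equiv0$ modulo $\lambda^{m+1}$. So $g(v)\equiv uv$ modulo $\lambda^{m+1}$, where $u\equiv d\phi/dx$ modulo $\lambda$.

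Applying $g$ to the relation now shows that $p_i\,dx^{-i}$ is $G$-invariant modulo $\lambda$. By $(*)$ it vanishes modulo $\lambda$. Induction on $m$ gives $v^n=0$ and $\epsilon=0$.

If $K$ acted nontrivially on $O$, the leading term of the action would be a nonzero additive $G_0$-equivariant map from $K$ to vector fields. By $(*)$ such a map kills each $dx_j^2$, since $2^{-1}\ne2^2$. So it is zero.
\end{proof}

\subsection{Chords and arcs}

For $f\in O$ put $\Delta f=\lambda^{-1}(f(x+\lambda v)-f(x))\in vJ$. Let $\iota$ be the involution $x\mapsto x+\lambda v$, $v\mapsto-v$ of $J$. By Lemma~\ref{lem:fat}, both $\Delta$ and $\iota$ commute with $G$. Also $\iota\Delta f=-\Delta f$.

Let $Q$ be the space of $\iota$-invariant elements of $vJ$. The lowest power of $v$ in a nonzero element of $Q$ is even. Define a $G$-equivariant homomorphism $\ell:J^\times\to Q$ by
\[
 \ell(f\Phi)=\tfrac12(1+\iota)\log\Phi\qquad(f\in O^\times,\ \Phi\in1+vJ).
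\]
It kills $O^\times$. It also kills $O'^\times$, because $\log(f(x+\lambda v)/f(x))$ is odd under $\iota$.

\begin{lemma}\label{lem:cocycle}
There is an additive $G_0$-equivariant map $F:K\to Q$ with $F(q\,dx^2)\equiv qv^2$ modulo $\lambda$.
\end{lemma}
\begin{proof}
Regard $O$, $O'$, $J$ and $Q$ as local systems on $\Sigma$. Cover $\Sigma$ by convex sets $U_\alpha$. On each, choose frames and a generator $s_\alpha$ of $V$ whose reduction is a scalar function times $1\in J_0$.

On $U_\alpha\cap U_\beta$ choose units $u',u$ that conjugate the $\beta$-frames to the $\alpha$-frames. Then
\[
 u'\bullet's_\beta\bullet u^{-1}=\Phi_{\alpha\beta}s_\alpha\qquad\text{with }\Phi_{\alpha\beta}\in J^\times .
\]
By Lemma~\ref{lem:frames} the units are unique up to central ones. So $\Phi$ is a \v Cech cocycle modulo $O'^\times O^\times$, and $\ell(\Phi)$ defines a class in $H^1(\Sigma,Q)=H^1(G,Q)$.

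Modulo $\lambda$ and scalar factors, the $\Phi_{\alpha\beta}$ are the transition functions of $E$. Take a group cocycle representing the class and restrict it to $K$. Since $K$ acts trivially on $Q$, the restriction is additive and equivariant. Up to an overall sign, its reduction is $q\,dx^2\mapsto\log\exp(qv^2)=qv^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Dots denote derivatives in $x$. Write $F(dx_j^2)=q_jv^2+O(v^3)$. Since $q_j\equiv\dot x_j^2$ modulo $\lambda$, there is $X_j=x_j+O(\lambda)$ in $O$ with $\dot X_j^2=q_j$. The difference $F(dx_j^2)-(\Delta X_j)^2$ lies in $Q\cap v^3J$, so it equals $r_jv^4+O(v^5)$ for some $r_j\in O$.

Let $g$ be a rational affine substitution in $x_j$, of slope $t$. It multiplies $F(dx_j^2)$ by $t^2$. Looking at the coefficient of $v^2$, we get $g(X_j)=tX_j+\text{const}$. So $g$ multiplies $(\Delta X_j)^2$ by $t^2$, and hence it multiplies $r_j\,dx^4$ by $t^2$. Applying $(*)$ to the leading term in $\lambda$ gives $r_j=0$.

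By (\ref{eq:pyth}) and the additivity of $F$,
\[
 (\Delta X_3)^2\equiv(\Delta X_1)^2+(\Delta X_2)^2\pmod{v^5}.
\]
With derivatives evaluated at $x+\lambda v/2$, we have $(\Delta X)^2\equiv\dot X^2v^2+\frac{\lambda^2}{12}\dot X\dddot Xv^4$. Comparing coefficients gives
\[
 \dot X_3^2=\dot X_1^2+\dot X_2^2,\qquad \dot X_3\dddot X_3=\dot X_1\dddot X_1+\dot X_2\dddot X_2 .
\]
Differentiating the first equation twice and using the second, we find $\ddot X_3^2=\ddot X_1^2+\ddot X_2^2$. At $\lambda=0$ this says $\ddot x_3^2=\ddot x_2^2$. But $\ddot x_3=\ddot x_2\,\dot x_2/(1+\dot x_2^2)^{1/2}$ and $\ddot x_2=6x$, so the equation fails for $x\ne0$.
\end{proof}

\section{Local obstructions}
\label{sec:local}

\subsection{A polynomial example}

Give the coordinates $h,a,b,c,z,w$ of $\R^6$ the weights $0,1,1,2,3,3$, and write $|x|$ for the weight of $x$. Let $\pi$ be the Poisson structure whose nonzero brackets of coordinates are
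\begin{equation}\label{eq:pi}
 \{a,b\}=c,\qquad\{z,w\}=\tfrac13c^3,\qquad\{h,x\}=|x|\,x .
\end{equation}
Let $V=S^3\C^3$, of dimension ten. Let $\alpha,\beta,\gamma,\eta\in\End V$ be the actions of the elements $E_{12}$, $E_{23}$, $E_{13}$, $E_{11}-E_{33}$ of $\mathfrak{sl}_3$. Then $\gamma=[\alpha,\beta]$ commutes with $\alpha$ and $\beta$, and $\gamma^3\ne0$. The eigenvalues of $\ad\eta$ on $\alpha,\beta,\gamma$ are $1,1,2$.

The $\mathfrak{sl}_3$-module $\End V$ is the sum of four simple modules, whose highest weights are $0,1,2,3$ times the highest root. Therefore
\begin{equation}\label{eq:even}
 \text{$\ad\eta$ has only even eigenvalues on the commutant of $\alpha$ and $\beta$.}
\end{equation}
Define $D$ on $\R^6\times V$ by
\begin{gather*}
 \Xi(h)=\eta,\quad\Xi(a)=\alpha,\quad\Xi(b)=\beta,\quad\Xi(c)=\gamma,\\
 \Xi(z)=c\alpha-a\gamma,\qquad\Xi(w)=c\beta-b\gamma .
\end{gather*}

\begin{lemma}
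The connection $D$ is flat.
\end{lemma}
\begin{proof}
Equation (\ref{eq:flat}) holds for the pairs $(h,x)$ by homogeneity. For $(a,b)$ it reads $[\alpha,\beta]=\gamma$. For $(b,z)$ and $(a,w)$ it reads $c\gamma-c\gamma=0$. For $(z,w)$ it reads $[c\alpha-a\gamma,c\beta-b\gamma]=c^2\gamma$. For the other pairs all terms vanish.
\end{proof}

Let $N$ be any Poisson manifold, with coordinates $t=(t_i)$ of weight zero centered at a point $p$. A star product on a neighborhood of $(0,p)$ in $\R^6\times N$ induces one on the space of Taylor series $A=\C[[h,a,b,c,z,w,t,\lambda]]$. We give $A$ its adic topology.

\begin{lemma}\label{lem:grading}
The algebra $A$ is the product of the generalized eigenspaces $A_j$, $j=0,1,2,\dots$, of $\delta=\lambda^{-1}\ad_\star h$. We have $A_i\star A_j\subset A_{i+j}$ and $h,\lambda\in A_0$. Each coordinate $x$ has a lift $\hat x=x+O(\lambda)$ in $A_{|x|}$, and the ordered $\star$-monomials in these lifts form a topological basis over $\C[[\lambda]]$.
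\end{lemma}
\begin{proof}
Let $\m$ be the ideal of series without constant term. Each operator in $\star$ has finite order, so $\star$-products of $m$ elements of $\m$ tend to zero uniformly as $m\to\infty$. Hence the ordered monomials in any lifts of the coordinates form a topological basis, because they do so modulo $\lambda$.

It follows that the closures $I_m$ of the $\star$-powers of $\m$ have finite codimension, and that $A=\varprojlim A/I_m$. The derivation $\delta$ is $\{h,\cdot\}$ modulo $\lambda$. So it preserves each $I_m$, and its eigenvalues on $A/I_m$ are nonnegative integers. Take generalized eigenspaces and pass to the limit. For $\hat x$ take the component of $x$ in $A_{|x|}$.
\end{proof}

\begin{theorem}\label{thm:local}
The pull-back of $D$ to $\R^6\times N$ is not quantizable on any neighborhood of $(0,p)$. In particular, $D$ is not quantizable near the origin of $\R^6$.
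\end{theorem}
\begin{proof}
Suppose a $(\star',\star)$-bimodule exists. A basis of constant sections generates it freely as a right module. Expressing the left action in this basis and taking Taylor series, we get a continuous homomorphism
\[
 \rho:A'\to A\otimes\End V,\qquad\rho(f)=f+\lambda\Xi(f)+O(\lambda^2).
\]
Apply Lemma~\ref{lem:grading} to both algebras. Let $\sigma:A'\to A_0\otimes\End V$ be $\rho$ followed by the projection $A\to A_0$, which is a homomorphism. A bar will denote reduction modulo $\lambda$. Note that $A_0/\lambda A_0=\C[[h,t]]$ is commutative.

The map $\sigma$ intertwines $\delta'$ with $\lambda^{-1}\ad\sigma(h)$, and the latter reduces to $\ad\eta$. For $f\in A'_j$ we have $(\delta'-j)^mf\to0$. Since $\ad\eta$ is semisimple, this gives
\begin{equation}\label{eq:weight}
 f\in A'_j,\quad\sigma(f)=\lambda^rY\quad\Longrightarrow\quad[\eta,\bar Y]=j\bar Y .
\end{equation}

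Let $x$ be a coordinate of positive weight, with lift $\hat x\in A'$. Then $\sigma(\hat x)=\lambda X_x$, where $\bar X_x$ is the value of $\Xi(x)$ at the origin plus a scalar. The scalar vanishes by (\ref{eq:weight}). Thus
\[
 \bar X_a=\alpha,\quad\bar X_b=\beta,\quad\bar X_c=\gamma,\quad\sigma(\hat z)=\lambda^2Z,\quad\sigma(\hat w)=\lambda^2W
\]
for some $Z$ and $W$.

A monomial of weight four has at least two factors of positive weight. A monomial of weight six has at least three such factors, or two factors of weight three. So $\sigma$ is $O(\lambda^2)$ on $A'_4$ and $O(\lambda^3)$ on $A'_6$.

Whatever the star product $\star'$ is, (\ref{eq:pi}) gives
\[
 [\hat a,\hat z],\ [\hat b,\hat z]\in\lambda^2A'_4,\qquad[\hat z,\hat w]-\tfrac\lambda3\hat c^{\,3}\in\lambda^2A'_6 .
\]
Apply $\sigma$. In order $\lambda^3$, the first two relations say that $\bar Z$ commutes with $\alpha$ and $\beta$. Since $[\eta,\bar Z]=3\bar Z$ by (\ref{eq:weight}), it follows from (\ref{eq:even}) that $\bar Z=0$. In order $\lambda^4$, the last relation says that $[\bar Z,\bar W]=\gamma^3/3$. This contradicts $\gamma^3\neq0$.
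\end{proof}

\subsection{Compact and linear examples}
\label{sec:linear}

\begin{corollary}\label{cor:compact}
There is a real analytic Poisson structure on $S^6\times S^1$ with a flat contravariant connection of rank ten that is not quantizable.
\end{corollary}
\begin{proof}
Add a Casimir coordinate $e$, and consider $e\pi$ and $e\Xi$ on $\R^7$. Both are invariant under the dilation that multiplies $h,a,b,c,e$ by $2$ and $z,w$ by $4$. So they descend to $(\R^7\setminus0)/\mathbb Z\cong S^6\times S^1$. On $e>0$, dividing $h,a,b,c$ by $e$ and $z,w$ by $e^2$ turns them into $\pi$ and $\Xi$. Now apply Theorem~\ref{thm:local}.
\end{proof}

Let $\g$ be the Lie algebra with basis $a,b,u_0,\dots,u_5,c,e$ and nonzero brackets
\begin{equation}\label{eq:lie}
 [a,b]=[u_0,u_1]=[u_2,u_3]=[u_4,u_5]=c,\qquad[u_1,u_2]=[u_3,u_4]=e .
\end{equation}
Invert $e$, put $\tau=c/e$, and set
\begin{gather*}
 q_1=u_1,\qquad p_1=u_2/e,\qquad q_2=u_3+\tau u_1,\qquad p_2=u_4/e,\\
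 z=u_0+\tau u_2+\tau^2u_4,\qquad w=\tfrac13e^2(u_5+\tau u_3+\tau^2u_1).
\end{gather*}
This is an invertible linear change of the $u_i$ over the central ring $\C[c,e^{\pm1}]$. From (\ref{eq:lie}), the only nonzero brackets of the new generators are
\begin{equation}\label{eq:split}
 [a,b]=c,\qquad[z,w]=\tfrac13c^3,\qquad[q_1,p_1]=[q_2,p_2]=1 .
\end{equation}
This holds for Poisson brackets in $S\g[e^{-1}]$ and for commutators in $U\g[e^{-1}]$.

Let $\tilde\g=\R h\ltimes\g$, where $h$ acts diagonally on $a,b,u_0,\dots,u_5,c,e$ with eigenvalues $1,1,3,-1,1,1,-1,3,2,0$.

\begin{corollary}\label{cor:linear}
The linear Poisson manifold $\tilde\g^*$ carries a polynomial flat contravariant connection of rank ten that is not quantizable.
\end{corollary}
\begin{proof}
The function $h-q_1p_1+q_2p_2$ commutes with the $q_i$ and $p_i$, and together with $a,b,c,z,w$ it satisfies (\ref{eq:pi}). So the open set $e>0$ is the Poisson product of $(\R^6,\pi)$ and $N=\R^4\times\R_{>0}$. Pull $D$ back to it.

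On the linear coordinate $h$ the field $\Xi$ takes the value $\eta$. On the other linear coordinates its values are combinations of $\alpha,\beta,\gamma$ with coefficients in $S\g[e^{-1}]$. Since $e$ is a Casimir, the gauge transformation $\exp(m\eta\log e)$ only multiplies $\alpha,\beta,\gamma$ by $e^m,e^m,e^{2m}$. For large $m$ the resulting connection is polynomial, and it is flat on all of $\tilde\g^*$ because it is flat on an open set. Theorem~\ref{thm:local} applies.
\end{proof}

\section{The Duflo isomorphism at the level of cochains}
\label{sec:duflo}

Let $\g$ be the complex Lie algebra (\ref{eq:lie}), and write $U=U\g$. Antisymmetrization is a quasi-isomorphism of differential graded (dg) algebras from the Hochschild cochains of $U$ to $C^\bullet(\g,U)=\Lambda^\bullet\g^*\otimes U$.

\subsection{A property of commutative dg algebras}

A \emph{test algebra} is a finite-dimensional associative algebra $R=\C\oplus\m$, where $\m$ is a nilpotent ideal. It need not be commutative. For a dg algebra $C$, let $\Def_C(R)$ be the set of solutions $\gamma\in C^1\otimes\m$ of $d\gamma+\gamma^2=0$, modulo the gauge action of $1+C^0\otimes\m$.

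A quasi-isomorphism $C\to C'$ induces bijections $\Def_C(R)\to\Def_{C'}(R)$, naturally in $R$. This is the Goldman--Millson theorem for the nilpotent dg Lie algebras $C\otimes\m$ and $C'\otimes\m$, filtered by the powers of $\m$; see \cite{DR}.

Let $R^{(2)}\subset R\otimes R$ be the subalgebra fixed by the exchange of the factors. It is a test algebra. Applying the augmentation to the second factor gives a surjection $p:R^{(2)}\to R$. For $r\in R$ we write $r_1=r\otimes1$ and $r_2=1\otimes r$.

\begin{lemma}\label{lem:comm}
If $C$ is quasi-isomorphic to a graded commutative dg algebra, then $\Def_C(R^{(2)})\to\Def_C(R)$ is surjective for every test algebra $R$.
\end{lemma}
\begin{proof}
We may assume that $C$ is commutative. If $\gamma$ is a solution over $R$, then $\gamma_1\gamma_2+\gamma_2\gamma_1=0$ in $C\otimes R\otimes R$. So $\gamma_1+\gamma_2$ is a solution over $R^{(2)}$, and it maps to $\gamma$.
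\end{proof}

For $C=C^\bullet(\g,U)$, the set $\Def_C(R)$ consists of the homomorphisms $U\to U\otimes R$ that reduce to the identity, up to conjugation by $1+U\otimes\m$.

\subsection{A coproduct that cannot be made symmetric}

Let $H$ be the algebra generated by $a,b,c,z,w$ with $[a,b]=c$ and $[z,w]=c^3/3$, all other pairs of generators commuting. The ordered monomials form a basis, and $H$ is graded by the weights $1,1,2,3,3$. This is the algebra of \cite{BGZ}. Its coproduct makes $a,b,c$ primitive, and
\[
 \Delta z=z_1+z_2+c_1a_2-a_1c_2,\qquad\Delta w=w_1+w_2+c_1b_2-b_1c_2 .
\]
To see that $\Delta$ is a homomorphism, note that the two correction terms commute with $\Delta a$ and $\Delta b$, and that their commutator is $c_1^2c_2+c_1c_2^2$. Let $R=H/H_{\ge7}$, with homogeneous components $R_j$ and augmentation ideal $\m$.

\begin{lemma}\label{lem:nosym}
The projection $H\to R$ does not lift to a homomorphism $\varphi:H\to R^{(2)}$.
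\end{lemma}
\begin{proof}
A lift would have $\varphi(x)=x_1+x_2+\xi_x$ on generators, with $\xi_x\in\m\otimes\m$ symmetric. In particular $\xi_x$ has only terms of degree at least two. So $\varphi(c)=[\varphi(a),\varphi(b)]$ is $c_1+c_2$ plus terms of degree at least three.

Suppose that $\xi_z$ has a lowest nonzero component $\xi$ of degree at most three. Since $\varphi(z)$ commutes with $\varphi(a)$ and $\varphi(b)$, we get $[x_1+x_2,\xi]=0$ for all $x\in R_1=\langle a,b\rangle$.

If $\xi$ has degree two, the component of this equation in $R_2\otimes R_1$ gives $\xi=0$. If $\xi$ has degree three, we use the component in $R_3\otimes R_1$. The centralizer of $R_1$ in $R_2$ is $\C c$, so the part of $\xi$ in $R_2\otimes R_1$ is $c\otimes y$ for some $y\in R_1$. By symmetry $\xi=c\otimes y+y\otimes c$. Then $[x_1+x_2,\xi]=2[x,y]\otimes c$, which forces $y=0$. Both cases are impossible.

So $\xi_z$, and likewise $\xi_w$, has only terms of degree at least four. In degree six the relation $[\varphi(z),\varphi(w)]=\varphi(c)^3/3$ now reads $c_1^3+c_2^3=(c_1+c_2)^3$, which is false.
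\end{proof}

\begin{theorem}\label{thm:duflo}
For the Lie algebra (\ref{eq:lie}), the dg algebra $C^\bullet(\g,U\g)$ is not quasi-isomorphic to any graded commutative dg algebra. In particular, there is no $A_\infty$ quasi-isomorphism $C^\bullet(\g,S\g)\to C^\bullet(\g,U\g)$.
\end{theorem}
\begin{proof}
By (\ref{eq:split}) we have $U[e^{-1}]=H\otimes W\otimes\C[e^{\pm1}]$, where $W$ is the Weyl algebra on the $q_i$ and $p_i$. Define $\rho:U[e^{-1}]\to U[e^{-1}]\otimes R$ in two steps. First apply $\Delta$ to $H$, projecting its second tensor factor to $R$, and leave $W$ and $e$ fixed. Then apply the automorphism that multiplies $U[e^{-1}]\otimes R_j$ by $e^{mj}$. For large $m$ we have $\rho(U)\subset U\otimes R$, so $\rho$ defines an element of $\Def_C(R)$, where $C=C^\bullet(\g,U)$.

By Lemma~\ref{lem:comm} it suffices to show that this element does not lift to $R^{(2)}$. Suppose that it does. Gauge transformations lift along $p$, so $\rho$ itself lifts to a homomorphism $\tilde\rho:U\to U\otimes R^{(2)}$. Since $\tilde\rho(e)-e$ is nilpotent, $\tilde\rho$ extends to the localizations at $e$.

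Compose $\tilde\rho$ with the homomorphism $U[e^{-1}]\to W$ that sends $e$ to $1$ and the generators of $H$ to zero. This gives
\[
 \varphi:U[e^{-1}]\to W\otimes R^{(2)} .
\]
Modulo $I=\ker p$, the map $\varphi$ is the inclusion on $W$ and the projection to $R$ on $H$.

Filter $I$ by ideals $I_j$ such that the augmentation ideal of $R^{(2)}$ kills each $I_j/I_{j+1}$ on both sides. If $\varphi|_W$ is the inclusion modulo $I_j$, the difference modulo $I_{j+1}$ is a derivation $W\to W\otimes I_j/I_{j+1}$. Every derivation of $W$ is inner. So, after conjugating by an element of $1+W\otimes I$, we may assume that $\varphi|_W$ is the inclusion.

Then $\varphi(H)$ lies in the commutant of $W$, which is $R^{(2)}$. This contradicts Lemma~\ref{lem:nosym}. The last assertion follows because $A_\infty$ quasi-isomorphic dg algebras are joined by a chain of quasi-isomorphisms, and $C^\bullet(\g,S\g)$ is commutative.
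\end{proof}

\begin{remark}
The connection of Section~\ref{sec:local} is, apart from the variable $h$, the semiclassical limit of $\Delta$, with the second tensor factor acting on $V$. The Lie algebra spanned by $a,b,c,z,w$, with the single nonzero bracket $[a,b]=c$, acts on $V$ with $z=w=0$. The quantum relation $[z,w]=\lambda^2c^3/3$ cannot be satisfied on $V$. The role of $h$ is to prevent any other star product from compensating for this relation.
\end{remark}

\end{document}
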